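# A short proof of the prescribed-atom theorem for matricial Gaussian quadrature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalar and Zobovič determined which ranks the mass at a given point can have in a minimal representing measure of a positive definite truncated matrix moment sequence. We prove their theorem in about a page, using only the spectral theorem for real symmetric matrices and block elimination. Both implications follow from one formula: the rank of the mass is the nullity of a symmetric matrix that can be chosen freely. The same argument covers singular moment matrices.

## 1. The theorem

Let $n,p\ge1$, and let $S_0,\dots,S_{2n}$ be real symmetric $p\times p$ matrices. Equivalently, we are given a linear map $L$ on $\mathbb R[x]_{\le 2n}$ with $L(x^k)=S_k$.

By a *measure* we mean a finite sum $\mu=\sum_j A_j\delta_{x_j}$, with distinct real points $x_j$ and real positive semidefinite $p\times p$ masses $A_j$.

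- The $k$-th *moment* of $\mu$ is $\sum_j x_j^kA_j$. The measure is *representing* if this equals $S_k$ for $0\le k\le 2n$.
- The *size* of $\mu$ is $\sum_j\operatorname{rank}A_j$. A *minimal measure* is a representing measure of least size, also called a matricial Gaussian quadrature rule.
- The *multiplicity* of $t\in\mathbb R$ is $\operatorname{mult}_\mu t=\operatorname{rank}\mu(\{t\})$.

Fix $t\in\mathbb R$ and put
$$
M=(S_{i+j})_{i,j=0}^{n},\qquad H=(S_{i+j+1}-tS_{i+j})_{i,j=0}^{n-1}.
$$

**Theorem 1** (Zalar–Zobovič [ZZ1, Theorem 1.1]). *Suppose that $M$ is positive definite, and let $m\ge0$ be an integer. There is a minimal measure $\mu$ with $\operatorname{mult}_\mu t=m$ if and only if*
$$
m\le \operatorname{rank}H-(n-1)p .
$$

### Previous proofs

The scalar case is due to Blekherman, Kummer, Riener, Schweighofer and Vinzant [BKRSV]. Nailwal and Zalar [NZ] gave another proof of it. The case where $H$ is invertible and $m=p$ is the block Gauss–Radau rule; see [MT].

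The proof of the full theorem in [ZZ1] treats the two implications separately.

- For necessity, it removes the atom at $t$ and compares the ranks of a series of moment and localizing matrices.
- For sufficiency, it permutes columns, builds $S_{2n+1}$ block by block, passes to a flat extension of $M$, extracts a matrix polynomial and factors its determinant. It then applies the solution of the truncated matrix Hamburger problem [BW, Theorem 2.7.6] and a result on the support of representing measures [KT, Lemma 5.53]. A further rank computation excludes multiplicities above $m$.

The sequel [ZZ2] extends the theorem to singular $M$, and so gives a second proof. It uses the same tools together with an analysis of how column dependencies propagate. The later paper [ZZ3], also based on flat extensions and block column relations, derives a multiplicity formula and shows that the least multiplicities at finitely many points can be attained simultaneously. I know of no proof of the full theorem other than those in this series.

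### What is new

The contribution of this note is the proof in Section 2. It shows that
$$
\operatorname{mult}_\mu t=\dim\ker D,
$$
where $D$ ranges over all symmetric operators on a space of dimension $\operatorname{rank}H-(n-1)p$. This gives both implications at once. The proof uses no flat extensions, matrix polynomials or determinants, and it quotes no result from moment theory. Even the existence of a representing measure is proved along the way.

Section 4, which is not needed for Theorem 1, applies the same argument to singular $M$. It expresses the range of multiplicities found in [ZZ2] through four ranks.

The techniques are classical, and I claim no novelty for them individually. Lemma 2 is a Hankel form of the eigenvalue construction of Gaussian quadrature [GW]. Compare [BKRSV] for scalar pencils, [DL] for matrix quadrature, and [Si, Za] for the operator approach. Prescribing a node by changing the last diagonal entry of a matrix is Golub's idea [G]. Lemma 3 is a generalized Schur complement computation of the kind found in [MS].

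## 2. Proof of Theorem 1

Let $N=(n+1)p$. The moment $S_{2n+1}$ is not prescribed. We treat it as a free symmetric matrix and put
$$
M'=(S_{i+j+1})_{i,j=0}^n .
$$
For a matrix $W$ with $N$ rows, let $W_0,\dots,W_n$ denote its block rows, each consisting of $p$ rows. The Hankel structure gives
$$
M'_i=M_{i+1}\qquad(0\le i<n). \tag{1}
$$

**Lemma 2.** *Every symmetric $S_{2n+1}$ is the $(2n+1)$-st moment of some minimal measure. If $\mu$ is any minimal measure and $S_{2n+1}$ is its $(2n+1)$-st moment, then*
$$
\operatorname{mult}_\mu t=\dim\ker(M'-tM).
$$

*Proof.* Given $S_{2n+1}$, write $M^{-1/2}M'M^{-1/2}=UXU^T$ with $U$ orthogonal and $X=\operatorname{diag}(x_1,\dots,x_N)$. The invertible matrix $W=M^{1/2}U$ satisfies
$$
M=WW^T,\qquad M'=WXW^T. \tag{2}
$$
By (1), $W_iXW^T=W_{i+1}W^T$ for $i<n$. Cancelling $W^T$ gives $W_i=W_0X^i$ for $0\le i\le n$. Reading (2) block by block, we get
$$
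S_k=W_0X^kW_0^T=\sum_{j=1}^N x_j^k\,c_jc_j^T\qquad(0\le k\le 2n+1),
$$
where $c_1,\dots,c_N$ are the columns of $W_0$. So the measure $\sum_j c_jc_j^T\delta_{x_j}$ has moments $S_0,\dots,S_{2n+1}$ and size at most $N$.

Now let $\mu$ be any representing measure. Let $s$ be its size and $S_{2n+1}$ its $(2n+1)$-st moment. Split each mass of rank $q$ into $q$ terms of rank one. This gives
$$
\mu=\sum_{j=1}^s c_jc_j^T\delta_{x_j},
$$
where $t$ occurs exactly $\operatorname{mult}_\mu t$ times among $x_1,\dots,x_s$. Put $X=\operatorname{diag}(x_1,\dots,x_s)$, and define the $N\times s$ matrix $W$ by $W_i=(c_1\ \cdots\ c_s)X^i$. Then (2) holds again, so $s\ge\operatorname{rank}M=N$.

Hence the least size is $N$, and the measures of the first paragraph are minimal. If $\mu$ is minimal, its matrix $W$ is square, and it is invertible by (2). Therefore $M'-tM=W(X-tI)W^T$ has the same nullity as $X-tI$, which is $\operatorname{mult}_\mu t$. ∎

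**Lemma 3.** *Let $d=\operatorname{rank}H-(n-1)p$. As $S_{2n+1}$ ranges over the symmetric matrices, $\dim\ker(M'-tM)$ takes exactly the values $0,1,\dots,d$.*

*Proof.* Write
$$
M'-tM=\begin{pmatrix}H&B\\ B^T&Z\end{pmatrix}. \tag{3}
$$
Here $H$ and $B$ are fixed by the data, while $Z=S_{2n+1}-tS_{2n}$ is an arbitrary symmetric $p\times p$ matrix.

By (1), the block rows of $(H\ \ B)$ are $M_{i+1}-tM_i$ for $0\le i<n$. These $np$ rows, together with the $p$ rows of $M_0$, span the $N$-dimensional row space of $M$, so they are linearly independent. Hence $\ker H\cap\ker B^T=0$, that is, $B^T$ is injective on $\ker H$. The space
$$
Y=(B^T\ker H)^\perp=\{y\in\mathbb R^p: By\in\operatorname{ran}H\}
$$
therefore has dimension $p-\dim\ker H=d$. The two descriptions of $Y$ agree because $\operatorname{ran}H=(\ker H)^\perp$.

Let $H^+$ be the symmetric matrix obtained from $H$ by inverting its nonzero eigenvalues. A vector $(u,y)$ lies in the kernel of (3) exactly when
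$$
Hu+By=0,\qquad B^Tu+Zy=0 .
$$
The first equation says that $y\in Y$ and $u=-H^+By+v$ for some $v\in\ker H$. The second then reads
$$
(Z-B^TH^+B)\,y=-B^Tv. \tag{4}
$$
This has a solution $v\in\ker H$ if and only if the left side is orthogonal to $Y$, and the solution is then unique. Let $\Pi$ be the orthogonal projection onto $Y$. We have shown that
$$
\dim\ker(M'-tM)=\dim\ker D,\qquad\text{where } D=\Pi\,(Z-B^TH^+B)\big|_Y . \tag{5}
$$

The operator $D$ on $Y$ is symmetric. Every symmetric operator $E$ on $Y$ occurs as $D$: extend $E$ by zero on $Y^\perp$ and take $Z=B^TH^+B+E$. The nullities of symmetric operators on a $d$-dimensional space are exactly $0,1,\dots,d$. ∎

By Lemma 2, the multiplicities of $t$ in minimal measures are exactly the nullities of the matrices $M'-tM$. By Lemma 3, these are $0,1,\dots,\operatorname{rank}H-(n-1)p$. **This proves Theorem 1.** ∎

## 3. Remarks

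**An explicit rule.** To obtain multiplicity $m$, let $E$ be the orthogonal projection of $\mathbb R^p$ onto any $(d-m)$-dimensional subspace of $Y$, and set
$$
S_{2n+1}=tS_{2n}+B^TH^+B+E .
$$
The diagonalization in Lemma 2 then produces the atoms and the masses together.

**An example.** The first example in [ZZ1, Section 4] has $n=1$, $p=2$, $t=0$ and
$$
S_0=\begin{pmatrix}18&10\\10&7\end{pmatrix},\quad
H=S_1=\begin{pmatrix}2&2\\2&2\end{pmatrix},\quad
B=S_2=\begin{pmatrix}50&26\\26&14\end{pmatrix}.
$$
Here $Y$ is spanned by $y=(1,-2)^T$, and $y^TB^TH^+By=2$. By (5), a minimal measure has an atom at $0$ exactly when $y^TS_3y=2$. Both choices made in [ZZ1] satisfy this equation:
$$
S_3=\begin{pmatrix}2&2\\2&2\end{pmatrix}\qquad\text{and}\qquad S_3=\begin{pmatrix}98&50\\50&26\end{pmatrix}.
$$

**Avoiding a point.** Since $d=\dim Y\ge0$, multiplicity $0$ is always possible. This is [ZZ1, Corollary 1.2].

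## 4. The singular case

We now drop the assumption that $M$ is invertible and assume only that a representing measure exists. Then $M$ is positive semidefinite by (2). Allowing general positive matrix-valued Borel measures would not change this hypothesis: if the data have such a representing measure, they have a finitely atomic one [BW, Theorem 2.7.6].

With $B$ as in (3), put
$$
r=\operatorname{rank}M,\qquad r_0=\operatorname{rank}\,(S_{i+j})_{i,j=0}^{n-1},\qquad h=\operatorname{rank}H,\qquad \rho=\operatorname{rank}\,(H\ \ B).
$$

**Theorem 4.** *Suppose that a representing measure exists, and let $m$ be an integer. There is a minimal measure $\mu$ with $\operatorname{mult}_\mu t=m$ if and only if*
$$
r_0-\rho\le m\le r+h-2\rho .
$$
*Moreover, given finitely many points $t$, some minimal measure attains the lower bound at all of them.*

The first assertion is a rank form of the existence criterion in [ZZ2, Theorem 1.1], where the bounds are cardinalities of sets of column indices. The second is the simultaneous attainment result of [ZZ3, Section 4].

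*Proof.* **Changes to Lemma 2.** Call $S_{2n+1}$ *admissible* if $\ker M\subseteq\ker M'$. The second paragraph of the proof of Lemma 2 gives (2) for every representing measure. Hence every such measure has size at least $r$. Its $(2n+1)$-st moment is admissible, because $\ker M=\ker W^T$.

Conversely, let $S_{2n+1}$ be admissible. Write $M=VV^T$, where $V$ has $r$ independent columns. The symmetric matrix $M'$ vanishes on $\ker V^T$, so $M'=VAV^T$ for some symmetric $A$. Diagonalize $A=UXU^T$ with $U$ orthogonal, and put $W=VU$. Then (2) holds. We can still cancel $W^T$, since it has a right inverse. So the proof of Lemma 2 gives a measure of size at most $r$ with moments $S_0,\dots,S_{2n+1}$.

Thus the least size is $r$, and the $(2n+1)$-st moments of minimal measures are exactly the admissible matrices. For a minimal measure, $W$ has $r$ independent columns, so
$$
\operatorname{mult}_\mu t=r-\operatorname{rank}(X-tI)=r-\operatorname{rank}(M'-tM). \tag{6}
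$$

**Changes to Lemma 3.** Define $Y$ and $D$ as before. The space $K=\ker H\cap\ker B^T$ now has dimension $np-\rho$. Hence
$$
\dim Y=p-(\dim\ker H-\dim K)=p+h-\rho .
$$
A solution $v$ of (4) is now unique only modulo $K$, so $\dim\ker(M'-tM)=\dim K+\dim\ker D$. Substituting in (6) gives
$$
\operatorname{mult}_\mu t=r+h-2\rho-\operatorname{rank}D. \tag{7}
$$

It remains to determine which operators $D$ occur. Let
$$
Y_0=\{y\in\mathbb R^p:(u,y)\in\ker M\text{ for some }u\}.
$$
Since $M$ is positive semidefinite, $(u,0)\in\ker M$ exactly when $u$ lies in the kernel of $(S_{i+j})_{i,j=0}^{n-1}$. Therefore
$$
\dim Y_0=(N-r)-(np-r_0)=p-r+r_0 .
$$

For admissible $S_{2n+1}$ we have $\ker M\subseteq\ker(M'-tM)$. The elimination in Lemma 3 then shows that $Y_0\subseteq Y$ and that $D$ vanishes on $Y_0$.

One admissible matrix exists by hypothesis. The others are obtained from it by adding an arbitrary symmetric matrix that vanishes on $Y_0$. So $D$ ranges over all symmetric operators on $Y$ that vanish on $Y_0$. Its rank takes exactly the values from $0$ to
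$$
\dim Y-\dim Y_0=h-\rho+r-r_0 .
$$
By (7), this proves the first assertion.

**Several points.** The admissible matrices form a real affine space. By (6), the multiplicity at $t$ is least where $M'-tM$ has the largest rank. For each given $t$, choose a minor of that order that does not vanish identically on this space (the empty minor is $1$). The product of these finitely many nonzero polynomials is nonzero at some admissible $S_{2n+1}$. A minimal measure with this moment attains all the lower bounds. ∎
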